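\documentclass[amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\vol}{\operatorname{vol}}
\begin{document}

\title{Iterated deformation of a renormalization-group equation\\
and the strongest divergence at infinite-order phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly the correlation length can diverge when $n$ marginal couplings obey a renormalization-group equation whose quadratic part is a gradient. Repeated deformation of the equation by a linear term defines an integer $d\le n$. Under a mild condition, the strongest divergence, measured by volume in coupling space, is a tower of exactly $d$ exponentials, and every height up to $n$ occurs. The known algebraic formula for the critical exponent is extended to each level of the tower. The results hold with arbitrary higher-order terms in the beta function.
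\end{abstract}

\maketitle

\section{Introduction}

The renormalization group describes a statistical system at the length scale $e^t$ by running couplings $g=(g_1,\dots,g_n)$. They obey a renormalization-group equation (RGE). If all of them are marginal at the fixed point $g=0$, it reads
\begin{equation}
 \frac{dg}{dt}=V(g)=V_2(g)+V_3(g)+O(|g|^4),
 \label{rge}
\end{equation}
where $V_k$ is a homogeneous polynomial of degree $k$. Linearization then gives no exponent. In the XY model \cite{k} and its known relatives, the correlation length has the essential singularity
\begin{equation}
 \ln\xi\simeq A\,\delta^{-\sigma},
 \label{ess}
\end{equation}
where $\delta$ is the distance from the transition.

Itoi and Mukaida \cite{im} obtained $\sigma$ without integrating Eq.~(\ref{rge}), by studying the flow of the direction of $g$. Mukaida \cite{m1} simplified their method by passing to the deformed RGE $dg/dt=\epsilon g+V_2(g)$. If the scaling matrix at one of its fixed points has a single positive eigenvalue $\epsilon\lambda$, the rule is $\sigma=1/\lambda$. He later included $V_3$ for trajectories that flow into the origin \cite{m2}. That work assumes that no eigenvalue has zero real part, and it leaves the correlation length for future study. Thus the method gives no answer when an eigenvalue vanishes, and the irrelevance of higher orders for $\sigma$ rests on a scaling argument \cite{im}. Being local, the method also cannot tell whether Eq.~(\ref{ess}) is the strongest divergence that a given model has.

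In this paper we address these points for the case where $V_2$ is a gradient. This is the case for marginal perturbations of a unitary conformal field theory \cite{c} and for scalar theories in four dimensions \cite{wz}. We show that at most one fixed point of the deformed RGE can produce a divergence stronger than Eq.~(\ref{ess}). Its zero modes obey an RGE of the original type with fewer couplings, so the deformation can be applied again. The procedure ends after $d\le n$ steps. At step $j$ the rule $\sigma=1/\lambda$ describes transitions with
\begin{equation}
 \ln_j\xi\simeq A\,\delta^{-\sigma},
 \label{tower}
\end{equation}
where $\ln_j$ is the $j$-fold logarithm and $\ln_0x=x$. Our main result is that $d$ is the exact height of the strongest divergence. The fixed points may be degenerate or nonisolated, and they may be connected in any way. We also show by an example that $\sigma$, unlike $d$, can depend on terms of arbitrarily high order.

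Some ingredients come from earlier work. The uniqueness of a stable fixed point is Michel's theorem \cite{mi,rs}. Lemma~\ref{unique} below is a version of it that allows zero modes, and related results on cubic polynomials appear in Ref.~\cite{az}. That gradient dynamics almost never converges to a saddle is known for strict saddles \cite{lsjr} and for certain degenerate ones \cite{ahw}. We need a quantitative estimate of this kind. A recursion similar in spirit to ours yields iterated logarithms for gradient flows on quiver representations \cite{hkkp}.

\section{Deformed RGE}

We first fix the setting and collect the results to be used. Let $V$ be smooth near $0$. We consider two conditions.

\begin{itemize}
\item[(G)] $V_2=-\nabla C$ for a cubic form $C$, in coordinates orthonormal for some constant positive metric.
\item[(N)] $g\cdot V_3(g)>0$ for every $g\neq0$ with $V_2(g)=0$.
\end{itemize}

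We call such a $g$ a null vector. Condition (N) is empty if there are no null vectors, as is the case for generic $C$. We write $\nabla C(g)=g\circ g$, where $\circ$ is a commutative bilinear product. Then $x\cdot(y\circ w)$ is totally symmetric and $C(g)=g\cdot(g\circ g)/3$.

Following Ref.~\cite{im}, we define $\ln\xi$ as the time spent in the perturbative region. For a small radius $b$, let
\begin{equation}
 \ln\xi(g)=T(g)=\inf\{t\ge0:\ |g(t)|=b\},\qquad g(0)=g,
\end{equation}
with $T=\infty$ if this radius is never reached. The initial values lie in a smaller ball $|g|<b_0$.

The deformation is a change of variables \cite{m2}. Put
\begin{equation}
 g=zh,\qquad z=z_0e^{-s},\qquad s=\ln(1+z_0t).
\end{equation}
Equation~(\ref{rge}) becomes
\begin{equation}
 \frac{dh}{ds}=-\nabla W(h)+zF(z,h),\qquad \frac{dz}{ds}=-z,\qquad
 W(h)=-\frac{|h|^2}{2}+C(h),
 \label{ext}
\end{equation}
where $F(z,h)=z^{-3}(V-V_2)(zh)$ is smooth. At $z=0$ this is the deformed RGE of Ref.~\cite{m1} with $\epsilon=1$. Its fixed points solve $c\circ c=c$. The scaling matrix
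\begin{equation}
 M(c)x=x-2\,c\circ x
\end{equation}
is symmetric, and $M(c)c=-c$.

We use two standard theorems. Throughout, $B$ denotes a large constant that may change from line to line.

\emph{{\L}ojasiewicz inequality} \cite{l}. A real-analytic function $P$ has finitely many critical values on a compact set. If $Z$ is a nonempty finite set containing them, then $|\nabla P|\ge B^{-1}\operatorname{dist}(P,Z)^\alpha$ on that compact set, for some $\alpha<1$.

\emph{Reduction theorem} (Ref.~\cite{sstc}, Chap.~5). Suppose that each eigenvalue at a fixed point of a $C^k$ vector field is zero or has negative real part. Then there are local $C^{k-1}$ coordinates $(y,w)$ in which
\begin{equation}
 \frac{dy}{ds}=V'(y),\qquad \frac{dw}{ds}=D(y,w)\,w,
 \label{red}
\end{equation}
where the eigenvalues of $D(0,0)$ have negative real part. The set $w=0$ is a center manifold, and $V'$ is the vector field on it.

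We apply the reduction fewer than $n$ times and lose finitely many derivatives each time. From now on, ``smooth'' therefore means $C^k$ with $k$ sufficiently large.

\section{Iterated deformation}

Assume (G). We call a fixed point $c$ \emph{semistable} if $M(c)$ has no positive eigenvalue. The origin is not semistable, since $M(0)=1$.

\begin{lemma}\label{unique}
Let $c$ be semistable. Then there are no null vectors, and $W(c')>W(c)$ at every other fixed point $c'$. In particular, $c$ is isolated and is the only semistable fixed point.
\end{lemma}

\emph{Proof.} Put $H=-M(c)\ge0$. For every $g$,
\[
 c\cdot(g\circ g)=\tfrac12\,g\cdot(1+H)g\ge\tfrac12|g|^2,
\]
which excludes null vectors. If $c'=c+x$ is a fixed point, then $Hx+x\circ x=0$. Hence
\[
 W(c')-W(c)=\tfrac12\,x\cdot Hx+\tfrac13\,x\cdot(x\circ x)=\tfrac16\,x\cdot Hx\ge0 .
\]
Equality forces $Hx=0$, then $x\circ x=0$, and so $x=0$. The point $c$ is isolated because $W$ has finitely many critical values. $\Box$

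Suppose now that $c$ is semistable and that $K=\ker M(c)\ne\{0\}$. The reduction theorem applies to Eq.~(\ref{ext}) at $(h,z)=(c,0)$. We parametrize the center manifold by the orthogonal projection $y\in K$ of $h-c$, and we call $dy/ds=V'(y)$ the \emph{reduced RGE}. It contains no explicit dependence on $s$, because $z$ is one of the contracting variables.

\begin{lemma}\label{closed}
The reduced RGE has the form (\ref{rge}) and satisfies (G) and (N). Its cubic form is the restriction of $C$ to $K$.
\end{lemma}

\emph{Proof.} On the center manifold, $z$ vanishes to all orders. The deviation $x=h-c$ therefore obeys $dx/ds=-Hx-x\circ x$, as far as Taylor coefficients are concerned. Let $P$ be the orthogonal projection onto $K$, and put $Q(y)=(1-P)(y\circ y)$. The center manifold is $x=y-H^{-1}Q(y)+O(|y|^3)$, where $H$ is inverted on $K^\perp$. Thus
\begin{equation}
 V_2'(y)=-P(y\circ y)=-\nabla(C|_K)(y),\qquad
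 V_3'(y)=2P\big(y\circ H^{-1}Q(y)\big).
\end{equation}
We have $Hc=c$, so $c\in K^\perp$. For $y\in K$ we have $c\circ y=y/2$, so $c\cdot Q(y)=|y|^2/2$. Consequently
\begin{equation}
 y\cdot V_3'(y)=2\,Q\cdot H^{-1}Q\ge\frac{2(c\cdot Q)^2}{|c|^2}=\frac{|y|^4}{2|c|^2}.
\end{equation}
This gives (N). $\Box$

The deformation can therefore be repeated. Put $K_1=\mathbb R^n$, and define the $j$th deformed RGE as
\begin{equation}
 \frac{dh}{ds}=h-\nabla(C|_{K_j})(h),\qquad h\in K_j .
 \label{jth}
\end{equation}
If it has a semistable fixed point whose scaling matrix has a nonzero kernel, call this kernel $K_{j+1}$ and continue. Otherwise stop. We call the last index the \emph{depth} $d$. It is computed from $V_2$ by algebra alone. The dimension drops at every step, so $1\le d\le n$.

To measure all divergences of a model at once, we use
\begin{equation}
 \Omega(t)=\vol\{\,g:\ |g|<b_0,\ \ t<\ln\xi(g)<\infty\,\}.
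\end{equation}
A piece of critical surface on which Eq.~(\ref{tower}) holds contributes a term of order $(\ln_{j-1}t)^{-1/\sigma}$ to $\Omega$.

\begin{theorem}\label{main}
Assume (G) and (N), and let $d$ be the depth. For every sufficiently small $b$, and every $b_0$ sufficiently small depending on $b$, there are $p,q>0$ such that
\begin{equation}
 (\ln_{d-1}t)^{-p}\le\Omega(t)\le(\ln_{d-1}t)^{-q}
 \label{bounds}
\end{equation}
for all large $t$.
\end{theorem}

The theorem also limits the divergence in one-parameter families. Define $t_k$ by $\ln_{d-1}t_k=2^k$, and consider the lines parallel to a given direction. Those that meet $\{t_k<T<\infty\}$ in a length greater than $2^{-2qk/3}$ form a set of measure at most $2^{-qk/3}$. By the Borel--Cantelli lemma, almost every line meets $\{t<T<\infty\}$ in a length at most $(\ln_{d-1}t)^{-q/2}$ for large $t$. Wherever $\xi$ diverges monotonically on such a line, it obeys $\ln_d\xi\le\delta^{-2/q}$ for small $\delta$.

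The second result gives the exponents. It does not require (N).

\begin{theorem}\label{exponent}
Assume (G), and let $1\le j\le d$. Suppose that at some fixed point of Eq.~(\ref{jth}) the scaling matrix has one simple positive eigenvalue $\lambda$, all others being negative. Suppose also that a branch of the unstable manifold enters the region $C<0$. Then, for small $b$ and $b_0$, the ball $|g|<b_0$ contains a hypersurface with the following property. On every smooth path that crosses it transversally at $\delta=0$, on the side corresponding to that branch,
\begin{equation}
 \ln_j\xi=\big(A+o(1)\big)\,\delta^{-1/\lambda},\qquad A>0 .
\end{equation}
\end{theorem}

For $j=1$ this is the rule of Refs.~\cite{im,m1}, now with all higher orders included. The last example in Sec.~\ref{example} shows that the condition on the branch cannot be dropped.

\section{Derivation}

We first reduce $T$ to an exit time for Eq.~(\ref{ext}). We then show that few trajectories are delayed by fixed points other than the semistable one. An induction on the depth completes the proof.

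\subsection{Leaving the origin}

Write $r=|g|$, $\theta=g/r$, $f=C(\theta)$ and $d\tau=r\,dt$. Let $\nabla_\theta$ be the gradient on the unit sphere. Then
\begin{equation}
 \frac{d\ln r}{d\tau}=-3f+O(r),\qquad
 \frac{df}{d\tau}=-|\nabla_\theta C|^2+O\big(r|\nabla_\theta C|\big).
 \label{polar}
\end{equation}
By the {\L}ojasiewicz inequality, there are $\kappa>0$ and $\alpha\in(1/2,1)$ such that
\begin{equation}
 |\nabla_\theta C|\ge|f|^\alpha\qquad\text{whenever }|f|\le\kappa .
 \label{loj}
\end{equation}
For small $b$ it follows that the cone $f\le-\kappa$ cannot be left, and that $dr/dt\ge2\kappa r^2$ in it. Hence
\begin{equation}
 T(g)\le\frac1{2\kappa r}\qquad\text{if } f\le-\kappa .
 \label{cone}
\end{equation}
Also, $|dr/dt|\le Br^2$ gives, for every $g$,
\begin{equation}
 T(g)\ge B^{-1}\left(r^{-1}-b^{-1}\right).
 \label{trivial}
\end{equation}

\begin{lemma}\label{exit}
Assume (G) and (N), and let $b$ be small. If $0<r<b$ and $f\le\kappa$, then $T(g)\le B/r^2$. If there are no null vectors, then $T(g)\le B/r$.
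\end{lemma}

\emph{Proof.} By (N) and compactness of the sphere, $g\cdot V_3+\mu|V_2|^2$ is a positive quartic form when $\mu$ is large. Put $\Lambda=r^2/2-\mu C(g)$, which is comparable to $r^2$. For some $m>0$ and small $b$,
\[
 \frac{d\Lambda}{dt}=-3C(g)+g\cdot V_3+\mu|V_2|^2+O(r^5)\ge-3fr^3+4mr^4 .
\]

Consider first the region $mr\le f\le\kappa$. There $|\nabla_\theta C|\ge(mr)^\alpha\gg r$, so Eq.~(\ref{polar}) gives
\[
 \frac{df}{d\tau}\le-\frac12f^{2\alpha},\qquad
 \left|\frac{d\ln r}{d\tau}\right|\le Bf .
\]
While the trajectory is in this region,
\[
 \int f\,d\tau\le2\int_0^\kappa f^{1-2\alpha}\,df<\infty .
\]
Thus $r$ changes by a bounded factor, and the elapsed time is
\[
 \int\frac{d\tau}{r}\le\int\frac{f\,d\tau}{mr^2}\le\frac{B}{r^2}.
\]

On the boundary $f=mr$ we have $df/d\tau\le-(mr)^{2\alpha}/2$ and $dr/d\tau=O(r^2)$. Since $2\alpha<2$, the region $f\le mr$ cannot be left. In it $d\Lambda/dt\ge mr^4\ge\Lambda^2/B$, so the radius $b$ is reached within a time $B/r^2$.

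Finally, the critical points of $C$ on the sphere with $f=0$ are null vectors. If there are none, $|\nabla_\theta C|$ is bounded below for $|f|\le\kappa$. Then $f$ falls to $-\kappa$ in a bounded interval of $\tau$, and Eq.~(\ref{cone}) applies. $\Box$

Set $R=1/\kappa$ and $z_0=b_0/R$, so that the initial values of $h$ fill the ball $|h|<R$. All fixed points lie inside this ball. Indeed, a nonzero one has $|c|=1/(3f)$, where $f$ is a positive critical value and so exceeds $\kappa$.

Let $S$ be the first value of $s$ at which $|h|=R$. If $S=\infty$, then $g(t)\to0$ and $T=\infty$. Otherwise, at $s=S$,
\[
 0\le\frac{d\ln|h|}{ds}=1-3Rf+O(z_0),
\]
so $f\le\kappa$ when $b_0$ is small. At this moment $t=(e^S-1)/z_0$ and $r=b_0e^{-S}$. Lemma~\ref{exit} and Eq.~(\ref{trivial}) now give
\begin{equation}
 S-B\le\ln T\le2S+B .
 \label{ST}
\end{equation}
If there are no null vectors, they give the sharper relation
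\begin{equation}
 \ln T=S+O(1).
 \label{STsharp}
\end{equation}

\subsection{Passing the unstable fixed points}

We work in the compact set $\mathcal D=\{|h|\le R,\ 0\le z\le b/(2R)\}$. Let $L$ bound the absolute value of the divergence, with respect to $h$, of the first equation in (\ref{ext}). In a time $s$, the flow contracts volumes in $h$ by a factor no smaller than $e^{-Ls}$.

As is usual for perturbed gradient flows \cite{ht}, we modify the potential to $E=W(h)+\mu z^2$, with $\mu$ large. In $\mathcal D$,
\begin{equation}
 \frac{dE}{ds}\le-\frac{|\nabla W|^2+z^2}{2}\le-\frac{|\nabla E|^2}{B},
 \qquad
 \left|\frac{d(h,z)}{ds}\right|\le B|\nabla E| .
 \label{E}
\end{equation}
The element of arc length is therefore at most $B\,|dE|/|\nabla E|$. The function $E$ is a polynomial and is monotone along the flow. The {\L}ojasiewicz inequality then shows that all trajectories have uniformly bounded length while they stay in $\mathcal D$.

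\begin{lemma}\label{saddles}
Let $U$ be an open neighborhood of $(c,0)$, where $c$ is the semistable fixed point. If there is none, let $U$ be empty. The initial values $h$ whose trajectories stay in $\mathcal D\setminus U$ for $0\le s\le u$ have volume at most $Be^{-q_1u}$, for some $q_1>0$.
\end{lemma}

\emph{Proof.} We begin with a local estimate. Every point of $\mathcal D\setminus U$ is the center of a ball with the following property. For each $z$, the set of $h$ such that the trajectory from $(h,z)$ stays in the ball for a time $u$ has volume at most $Be^{-q_0u}$, where $q_0>0$.

If the point is not a fixed point, a small ball is left in bounded time, and there is nothing to prove. Otherwise the point is $(c',0)$, and $M(c')$ has positive eigenvalues. Let $\lambda$ be the smallest of them, and let $\Pi$ project onto the sum of their eigenspaces. The difference $\Delta$ of two solutions with the same $z$ obeys $d\Delta/ds=(M(c')+\mathcal E)\Delta$, where $\|\mathcal E\|$ is small if the ball is small. Hence
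\[
 Y=|\Pi\Delta|^2-|(1-\Pi)\Delta|^2
\]
satisfies $dY/ds\ge\lambda Y$ whenever $Y\ge0$. Suppose that two initial points differ by a vector in the range of $\Pi$ and that both remain in the ball for a time $u$. They must then be within $Be^{-\lambda u/2}$ of each other. Fubini's theorem gives the local estimate.

Cover $\mathcal D\setminus U$ by finitely many such balls, with a common $q_0$. Since lengths are uniformly bounded, there is a fixed $J$ such that each trajectory under consideration can be cut at times $0=s_0\le\dots\le s_J=u$ into pieces that each lie in one ball. Choose $\nu\ge1$ with $q_0\nu\ge L+1$. For at least one $i$,
\begin{equation}
 s_{i+1}-s_i\ge\nu s_i+(\nu+1)^{-J}u ,
\end{equation}
since otherwise iteration would give $s_J<u$.

Let $l=\lceil s_i\rceil$, and take $u$ large. From the time $l$ on, the trajectory stays in one ball for at least $\nu(l-1)+(\nu+1)^{-J}u-1$. We apply the local estimate at time $l$, pull it back to time $0$, and sum over $l$ and over the balls. The total volume is at most
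\[
 B\sum_{l\ge0}e^{Ll}\,e^{-q_0\nu l}\,e^{-q_0(\nu+1)^{-J}u}\le Be^{-q_1u}. \qquad\Box
\]

\subsection{Induction on the depth}

We now prove Theorem~\ref{main}. Constant factors in Eq.~(\ref{bounds}) can be absorbed by changing $p$ and $q$.

Let $d=1$. Either there is no semistable fixed point, or its scaling matrix is negative definite. In the latter case we choose $U$ inside its basin, so that $S=\infty$ for every trajectory that enters $U$. In both cases Lemma~\ref{saddles} gives $\vol\{u<S<\infty\}\le Be^{-q_1u}$. By Eq.~(\ref{ST}), $\Omega(t)\le Bt^{-q_1/2}$.

For the lower bound, consider the points with $C(g)\le0$ and $0<|g|<1/(Bt)$. They have $t<T<\infty$, by Lemma~\ref{exit} and Eq.~(\ref{trivial}). Since $C$ is odd, they fill at least half of that ball. Thus $\Omega(t)\ge t^{-n}/B$.

Let $d\ge2$. By Lemma~\ref{closed} the reduced RGE satisfies the hypotheses and has depth $d-1$, so the theorem holds for it. Denote its radii by $b',b_0'$, its exit time by $T'$ and its volume function by $\Omega'$.

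In the coordinates (\ref{red}), take a box $U'=\{|y|<b',\ |w|<b''\}$, using a norm in which $|w|$ decreases. A trajectory can leave $U'$ only through $|y|=b'$. We take the box so small that its closure contains no fixed point other than $(c,0)$. We also require that, for each $z$, the pair $\big(y,(1-P)h\big)$ be a system of coordinates for $h$ in the box, with Jacobian bounded above and below. This is possible because $\partial y/\partial h=P$ at $(c,0)$.

By Eq.~(\ref{E}), crossing from the box of half this size to the boundary of $U'$ lowers $E$ by at least some $\eta>0$. Choose a much smaller box $U$ on which $E<W(c)+\eta/2$ and $|y|<b_0'/2$. A trajectory that starts in $U$ and leaves $U'$ then has $E<W(c)-\eta/2$. By Lemma~\ref{unique} there is no fixed point at such values of $E$. Hence $E$ keeps falling at a rate bounded below, and $|h|=R$ is reached in bounded time. For a trajectory that is in $U$ at the time $s$, we conclude that
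\begin{equation}
 S=s+T'\big(y(s)\big)+O(1),
 \label{rec}
\end{equation}
where the two sides are infinite together. We choose $b_0$, and with it $z_0$, after these boxes.

For the upper bound, fix $0<u_0<u$ and divide the set $\{u<S<\infty\}$ into two parts. The trajectories that have not entered $U$ by the time $u_0$ contribute at most $Be^{-q_1u_0}$, by Lemma~\ref{saddles}. Each of the others is in $U'$ at some integer time $l\le u_0+1$, with
\[
 |y|<b_0',\qquad u-u_0-B<T'(y)<\infty .
\]
At the time $l$ these points occupy a volume at most $B\,\Omega'(u-u_0-B)$. Pulling back to time $0$ and summing over $l$, we obtain
\begin{equation}
 \vol\{u<S<\infty\}\le Be^{-q_1u_0}+Be^{(L+1)u_0}\,\Omega'(u-u_0-B).
\end{equation}
Put $X=\ln_{d-2}u$. The induction hypothesis gives $\Omega'(u/2)\le BX^{-q'}$. With $u_0=q'\ln X/(2L+2)$, both terms are bounded by negative powers of $X$. By Eq.~(\ref{ST}) we may take $u=(\ln t-B)/2$. Then $X$ is comparable to $\ln_{d-1}t$, and the upper bound follows.

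For the lower bound, take $z_0$ small. The slice $U\cap\{z=z_0\}$ consists of allowed initial values. In the coordinates $\big(y,(1-P)h\big)$ it contains the product of a ball around $y=0$ and an open set. Apply Eq.~(\ref{rec}) at $s=0$, together with the induction hypothesis for this ball. This gives
\[
 \vol\{u<S<\infty\}\ge B^{-1}(\ln_{d-2}u)^{-p'} .
\]
Taking $u=\ln t+B$ in Eq.~(\ref{ST}) completes the proof of Theorem~\ref{main}.

\subsection{The exponent}

We prove Theorem~\ref{exponent} first for $j=1$. The given fixed point, taken at $z=0$, is a hyperbolic saddle of Eq.~(\ref{ext}). Its unstable manifold is a curve in $z=0$. The required hypersurface is the slice $z=z_0$ of its local stable manifold.

Choose coordinates $(x_+,x_-)$ in which the stable manifold is $x_+=0$ and the unstable one is $x_-=0$. Then
\[
 \frac{d\ln x_+}{ds}=\lambda+\rho(x_+,x_-),\qquad \rho=O(|x_+|+|x_-|).
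\]
By transversality, the initial value of $x_+$ is a positive multiple of $\delta$, up to $O(\delta^2)$. Let $s_1$ be the time at which $x_+$ reaches a small fixed value. For some $\gamma>0$ and $0\le s\le s_1$,
\begin{equation}
 |x_-|\le Be^{-\gamma s},\qquad |x_+|\le Be^{-\gamma(s_1-s)} .
 \label{pass}
\end{equation}
As $\delta\to0$, dominated convergence shows that $\int_0^{s_1}\rho\,ds$ has a finite limit. This limit is the sum of the integrals along the critical trajectory and along the unstable branch. Therefore $z_1=z_0e^{-s_1}$ is asymptotic to a positive multiple of $\delta^{1/\lambda}$. Moreover, $h(s_1)$ tends to a point $h_1$ of the branch. The elapsed time is $t_1=1/z_1-1/z_0$.

After this moment, $\hat g=g/z_1$ obeys the RGE with vector field $z_1^{-2}V(z_1\hat g)$ in the time $z_1(t-t_1)$. This field tends to $V_2$ on compact sets. The trajectory of $V_2$ from $h_1$ runs through the same directions as the branch, so it reaches $f<0$. By Eq.~(\ref{loj}) it then enters the interior of the cone $f\le-\kappa$, and it blows up at a finite time $t_\infty$.

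We follow it until $|\hat g|$ is as large as we please, and we bound the remaining time by Eq.~(\ref{cone}). The result is
\[
 T=\frac{1+t_\infty+o(1)}{z_1},
\]
which is the claim for $j=1$.

For $j>1$ there is a semistable fixed point, so there are no null vectors. On the slice $U\cap\{z=z_0\}$, Eqs.~(\ref{STsharp}) and (\ref{rec}) give
\[
 \ln T=T'(y)+O(1).
\]
By induction, the reduced RGE has the required hypersurface arbitrarily close to $y=0$. Its preimage under the submersion $h\mapsto y$ is a hypersurface, and transversal paths are mapped to transversal paths. The last formula adds one logarithm, which proves Theorem~\ref{exponent}.

\section{Example}
\label{example}

We begin with two models treated in Ref.~\cite{m1}. For the XY model, $V_2=(-g_2^2,-g_1g_2)$ is a gradient in the metric $\operatorname{diag}(1,2)$. At $c=(1,1)$ we have $\lambda=2$, and the branch with $g_2>g_1$ enters $C<0$. Theorem~\ref{exponent} gives the familiar $\sigma=1/2$. Theorem~\ref{main} does not apply, since the line of fixed points violates (N).

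For the spin chain of Itoi and Kato \cite{ik} with $N\ge3$,
\[
 V_2=\big(g_1(Ng_1+2g_2),\ -g_2(2g_1+Ng_2)\big).
\]
This is a gradient in the metric with diagonal entries $N+1$ and off-diagonal entries $1$. The fixed point $(-1,1)/(N-2)$ has only negative eigenvalues, so $d=1$ and Theorem~\ref{main} applies. At $(0,1/N)$ we have $\lambda=(N+2)/N$. The branch with $g_1>0$ blows up and so enters $C<0$. Hence $\sigma=N/(N+2)$ holds for any higher-order terms.

The next example shows that every depth occurs. Given a cubic form $C(y)$, add one coupling $x$ and put
\begin{equation}
 \hat C(x,y)=\frac{x^3}{3}+\frac{x|y|^2}{2}+C(y).
 \label{lift}
\end{equation}
The point $(1,0)$ is a fixed point of the deformed RGE, with $M=\operatorname{diag}(-1,0,\dots,0)$. It is semistable, its kernel is the space of $y$, and the restriction of $\hat C$ to the kernel is $C$. The depth therefore rises by one. A sum of cubes has depth $1$, so repeating this step realizes every $d\le n$.

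Starting from a single cube, we obtain
\begin{equation}
 \frac{dg_i}{dt}=-g_i^2-g_i\sum_{l<i}g_l-\frac12\sum_{l>i}g_l^2+O(|g|^3),
 \qquad i=1,\dots,n,
\end{equation}
which has depth $n$. Its $n$th deformed RGE is $dh/ds=h-h^2$. Applying Theorem~\ref{exponent} at $h=0$ gives a transition with $\ln_n\xi\simeq A/\delta$. If we instead apply Eq.~(\ref{lift}) once to the XY model, we get three couplings and a transition with $\ln\ln\xi\simeq A\,\delta^{-1/2}$.

The third example is the general $N$-component $\phi^4$ theory in four dimensions, where $\xi$ is the scale at which the couplings run away. The couplings form a symmetric tensor $g_{ijkl}$, and (G) holds \cite{wz}. There are no null vectors, because
\[
 (g\circ g)_{iijj}\propto g_{iikl}\,g_{jjkl}+2\,g_{ijkl}\,g_{ijkl}>0
\]
for $g\ne0$. By Lemma~\ref{unique}, a semistable fixed point must be $O(N)$ invariant, so it can only be the Heisenberg point. The eigenvalues there are $-1$, $-8/(N+8)$ and $(N-4)/(N+8)$, the last belonging to the traceless tensors \cite{blz}. Thus $d=1$ for every $N\ne4$.

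For $N=4$, the space $K_2$ consists of the traceless tensors and contains no nonzero invariant vector. Lemma~\ref{unique} then excludes a semistable fixed point at the second step, so $d=2$. Theorem~\ref{main} thus fixes the height for every $N$, with no symmetry imposed on the interaction and with all loop corrections allowed.

The last example concerns the limits of the rule $\sigma=1/\lambda$. Take an integer $k\ge2$ and constants $a>k/2$ and $\eta\ge0$, and let
\begin{equation}
 V=\big(-g_1^2-ag_3^2,\ \ -g_2^2+ag_3^2,\ \ -2a(g_1-g_2)g_3+\eta g_1^{k+1}\big).
\end{equation}
Here $C=(g_1^3+g_2^3)/3+a(g_1-g_2)g_3^2$, and there are no null vectors. The term with $\eta$ is of $k$-loop order.

The fixed point $c_1=(1,0,0)$ has the eigenvalues $-1$, $1-2a$ and $\lambda=1$, so the rule would give $\sigma=1$. However, one branch of its unstable manifold ends at $c_2=(1,1,0)$, which has the eigenvalues $-1$, $-1$ and $1$. Consider a path that crosses the stable manifold of $c_1$ transversally at a point near $c_1$ with $h_3>0$, on the side of this branch. The third component obeys
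\begin{equation}
 \frac{dh_3}{ds}=\big[1-2a(h_1-h_2)\big]h_3+\eta z^{k-1}h_1^{k+1}.
 \label{h3}
\end{equation}

The passage near $c_1$ lasts $s_1=\ln(1/\delta)+O(1)$. By Eq.~(\ref{pass}), the bracket in Eq.~(\ref{h3}) differs from $1-2a$ by a function whose absolute value has a bounded integral. Up to bounded factors, the value of $h_3$ at the end of the passage is therefore
\[
 \zeta=e^{-(2a-1)s_1}+\eta\int_0^{s_1}e^{-(2a-1)(s_1-s)}\,e^{-(k-1)s}\,ds .
\]
This is of order $\delta^{2a-1}$ if $\eta=0$, and of order $\delta^{k-1}$ if $\eta>0$.

Near $c_2$ the bracket differs from $1$ in the same way, and the source term adds only $O(\zeta)$ to the amplitude. So $h_3$ becomes of order one after a further time $\ln(1/\zeta)+O(1)$. On the unstable branch of $c_2$ we have $h_1\le1\le h_2$, whence $dh_3/ds\ge h_3$, and the trajectory passes $|h|=R$. By Eq.~(\ref{STsharp}), $\ln\xi$ is comparable to $1/(\delta\zeta)$. That is,
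\begin{equation}
 \sigma=2a\quad(\eta=0),\qquad \sigma=k\quad(\eta>0).
\end{equation}
The exponent differs from $1/\lambda$ already at one loop. Since $k$ is arbitrary, no fixed loop order determines it in general.

\section{Summary}

We have iterated the deformation of an RGE with marginal couplings and a gradient quadratic part. The number of steps is an algebraic invariant $d\le n$ of the one-loop beta function. Under condition (N), it equals the number of exponentials in the strongest divergence of the correlation length, in the sense of Eq.~(\ref{bounds}). At each step the rule $\sigma=1/\lambda$ holds with all higher orders included, provided that the unstable branch runs away.

These are statements about the RGE, with $\ln\xi$ defined as its exit time. Theorem~\ref{main} determines the height of the tower but not the best values of $p$ and $q$. It does not cover nongradient flows, or null directions that fail to repel at two loops, such as exact lines of fixed points. Whether the bound of $n$ exponentials survives in those cases remains open.

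\begin{thebibliography}{99}
\bibitem{k} J. M. Kosterlitz, J. Phys. C {\bf 7}, 1046 (1974).
\bibitem{im} C. Itoi and H. Mukaida, Phys. Rev. E {\bf 60}, 3688 (1999); cond-mat/9711308.
\bibitem{m1} H. Mukaida, \emph{Deformation of a renormalization-group equation applied to infinite-order phase transitions}, cond-mat/0308461.
\bibitem{m2} H. Mukaida, \emph{An asymptotic formula for marginal running coupling constants and universality of loglog corrections}, cond-mat/0405466.
\bibitem{c} J. Cardy, \emph{Scaling and Renormalization in Statistical Physics} (Cambridge University Press, 1996), Chap.~5.
\bibitem{wz} D. J. Wallace and R. K. P. Zia, Ann. Phys. (N.Y.) {\bf 92}, 142 (1975).
\bibitem{mi} L. Michel, Phys. Rev. B {\bf 29}, 2777 (1984).
\bibitem{rs} S. Rychkov and A. Stergiou, \emph{General properties of multiscalar RG flows in $d=4-\varepsilon$}, arXiv:1810.10541.
\bibitem{az} A. A. Ahmadi and J. Zhang, \emph{Complexity aspects of local minima and related notions}, arXiv:2008.06148.
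\bibitem{lsjr} J. D. Lee, M. Simchowitz, M. I. Jordan, and B. Recht, \emph{Gradient descent converges to minimizers}, arXiv:1602.04915.
\bibitem{ahw} E. M. Achour, U. L. Hryniewicz, and M. Westdickenberg, \emph{Avoidance of non-strict saddle points by blow-up}, arXiv:2511.23268.
\bibitem{hkkp} F. Haiden, L. Katzarkov, M. Kontsevich, and P. Pandit, \emph{Semistability, modular lattices, and iterated logarithms}, arXiv:1706.01073.
\bibitem{l} S. {\L}ojasiewicz, \emph{Sur les trajectoires du gradient d'une fonction analytique}, in Seminari di Geometria 1982--1983 (Universit\`a di Bologna, 1984), p.~115.
\bibitem{sstc} L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev, and L. O. Chua, \emph{Methods of Qualitative Theory in Nonlinear Dynamics, Part I} (World Scientific, 1998).
\bibitem{ht} S.-Z. Huang and P. Tak\'a\v{c}, Nonlinear Anal. {\bf 46}, 675 (2001).
\bibitem{ik} C. Itoi and M.-H. Kato, Phys. Rev. B {\bf 55}, 8295 (1997).
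\bibitem{blz} E. Br\'ezin, J. C. Le Guillou, and J. Zinn-Justin, Phys. Rev. B {\bf 10}, 892 (1974).
\end{thebibliography}

\end{document}
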